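\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.4cm,right=3.4cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Pca}{\mathcal{P}}
\newcommand{\Qca}{\mathcal{Q}}
\newcommand{\Wca}{\mathcal{W}}
\newcommand{\Tfr}{\mathfrak{t}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\As}{\mathsf{As}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Leib}{\mathsf{Leib}}
\newcommand{\Zin}{\mathsf{Zin}}
\newcommand{\Pois}{\mathsf{Pois}}
\newcommand{\PreLie}{\mathsf{PreLie}}
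\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\ComTrias}{\mathsf{ComTrias}}
\newcommand{\Dias}{\mathsf{Dias}}
\newcommand{\Trias}{\mathsf{Trias}}
\newcommand{\Di}{\mathsf{Di}}
\newcommand{\Tri}{\mathsf{Tri}}
\newcommand{\Ch}{\mathrm{ch}}
\newcommand{\Tor}{\mathrm{Tor}}

\title{Pluri-operads and their Koszulity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    The pluriassociative operads of Giraudo are Koszul operads built from
    two ingredients, the associative operad and a finite chain with the
    product $\max$. We replace the first by an arbitrary operad $\Pca$ and
    the second by an arbitrary semigroup $S$. We prove that the resulting
    operads are Koszul for all $S$ if and only if the twisted associative
    algebra $\partial \Pca$ is Koszul, and that one semigroup with two
    elements already detects this property. We give their presentation
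    and show that their triassociative analogues over arbitrary monoids
    obey the same criterion. For chains, we prove a second sufficient
    condition. It applies to the Poisson operad, for which the first one
    fails, while the pre-Lie operad loses Koszulity even over chains. We
    finally determine all the monoids for which Giraudo's definition,
    read literally, produces a Koszul operad.
\end{abstract}

\maketitle

\begin{footnotesize}
    \tableofcontents
\end{footnotesize}

\section*{Introduction}
Many kinds of algebras have a companion in which every operation
remembers one of its arguments. Associative algebras lead in this way to
the dialgebras of Loday~\cite{Lod01}, Lie algebras to Leibniz algebras,
and commutative algebras to permutative algebras. In terms of operads,
this is the Hadamard product with the operad $\Perm$~\cite{Cha01}.
Remembering a nonempty set of arguments corresponds to the operad
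$\ComTrias$~\cite{Val07} and leads to the trialgebras of Loday and
Ronco~\cite{LR04}. A general account of both constructions can be found
in~\cite{PBGN12}.
\medskip

Using his functor $\T$ from monoids to operads~\cite{Gir15},
Giraudo~\cite{Gir16} put an integer parameter $\gamma$ into this picture.
His pluriassociative operad $\Dias_\gamma$ consists of the words on
$\{0, 1, \dots, \gamma\}$ having exactly one $0$, composed by means of
the product $\max$. The main result of~\cite{Gir16} is that
$\Dias_\gamma$ has a presentation by five families of quadratic relations
and is Koszul. The corresponding result for a triassociative analogue
$\Trias_\gamma$ is stated there with its proof omitted.
\medskip

Several related results are known. Vallette~\cite{Val08} proved the
Koszulity of the iterated Hadamard products of $\As$ with $\Perm$ or with
$\ComTrias$, and showed that the product with $\Perm$ does not preserve
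Koszulity in general. Further Koszul generalizations of $\Dias$ are due
to Hivert and Pilaud~\cite{HP19}. Foissy studied versions of the
dendriform, associative, pre-Lie, and permutative operads whose
operations are indexed by extended semigroups~\cite{Foi20,Foi21a,Foi21b}.
He proved Koszulity for the associative ones, and for the dendriform ones
under a nondegeneracy assumption which, for a finite semigroup, means
that it is a group. In each of these Koszulity theorems, the underlying
operad is fixed in advance.
\medskip

In this work, both the operad and the parameters are arbitrary. We attach
an operad $\Di_S(\Pca)$ to any operad $\Pca$ and any semigroup $S$, and
an operad $\Tri_M(\Pca)$ to $\Pca$ and any monoid $M$. We call these
{\em pluri-operads}. Giraudo's operads are those for which $\Pca = \As$
and the parameters form a chain. Our main result
(Theorem~\ref{thm:main}) is the equivalence
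\begin{equation*}
    \Di_S(\Pca) \mbox{ is Koszul for all } S
    \iff
    \Tri_M(\Pca) \mbox{ is Koszul for all } M
    \iff
    \partial \Pca \mbox{ is Koszul},
\end{equation*}
where $\partial \Pca$ is the algebra of multiplication operators of free
$\Pca$-algebras. For a large class of semigroups, called {\em wide} below
and containing one of order two, the condition is necessary and
sufficient for each $S$ separately. The Koszulity of $\partial \Pca$ was
studied by Khoroshkin~\cite{Kho18}, who related it to the
Poincar\'e-Birkhoff-Witt property for enveloping algebras of
$\Pca^!$-algebras. To our knowledge, the criterion is new, and so is the
sufficient condition that it gives for $\Perm \otimes \Pca$ to be Koszul.
Table~\ref{tab:summary} shows what our results say about some classical
operads.
\begin{table}[ht]
    \centering
    \begin{tabular}{c|c|c}
        Operad $\Pca$ & $S$ wide & $S$ a chain with $\gamma$ elements
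            \\ \hline \hline
        $\As$, $\Com$, $\Lie$, $\Perm$, $\Leib$ & Koszul & Koszul
            \\ \hline
        $\Pois$ & not Koszul & Koszul \\ \hline
        $\PreLie$ & not Koszul & not Koszul for $\gamma \geq 6$
    \end{tabular}
    \bigskip
    \caption{Koszulity of $\Di_S(\Pca)$. In the first row, it holds for
    every semigroup $S$.}
    \label{tab:summary}
\end{table}
\medskip

The paper has four sections. Section~\ref{sec:tools} recalls the functor
$\T$, the bar complex of an operad, and the algebra $\partial \Pca$.
Since an arbitrary operad comes with no rewrite rule, filtrations of bar
complexes replace here the rewriting methods of~\cite{Gir16}.
\medskip

Section~\ref{sec:pluri} defines pluri-operads, proves the criterion, and
derives a presentation of $\Di_S(\Pca)$ (Theorem~\ref{thm:presentation}).
The presentation of $\Dias_\gamma$ and the Koszulity of $\Dias_\gamma$
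and $\Trias_\gamma$ are special cases.
\medskip

Section~\ref{sec:chains} is about chains, which are not wide. A different
argument shows that $\Di_S(\Pca)$ is Koszul for all finite chains when
$\Pca$ is Koszul and $\partial^2 \Pca^!$ is a free module over
$\partial \Pca^!$ (Theorem~\ref{thm:chains}). We then treat the Poisson
and pre-Lie operads (Propositions~\ref{prop:poisson}
and~\ref{prop:prelie}). We do not obtain a necessary and sufficient
condition for an individual semigroup that is not wide.
\medskip

In Section~\ref{sec:monoids}, we return to the associative case and ask
whether the parameters have to form a semigroup. We show in particular
that, for any monoid $M$, the nonsymmetric operad generated by the words
$1a$ and $a1$, $a \ne 1$, is Koszul if and only if $M \setminus \{1\}$ is
closed under the product (Theorem~\ref{thm:closure}).
\bigskip

{\it Notations and general conventions.}
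We work over a field $\K$ of characteristic zero. We write $[n]$ for
$\{1, \dots, n\}$ and $\# I$ for the cardinality of a finite set $I$.
Semigroups and monoids may be infinite and noncommutative. A
{\em semilattice} is a commutative semigroup of idempotents. An operad is
called {\em Koszul} when it is binary, quadratic, and Koszul.

\section{Preliminaries: operads and bar complexes} \label{sec:tools}
The material of this section is standard, and~\cite{LV12} is our general
reference.

\subsection{Operads}

\subsubsection{Conventions}
Unless otherwise stated, operads are symmetric and indexed by nonempty
finite sets. The letter $\Pca$ always denotes an operad in vector spaces
with $\Pca(1) = \K$. Set-operads are identified with their linear spans.
The {\em Hadamard product} is given by
$(\Pca \otimes \Qca)(I) := \Pca(I) \otimes \Qca(I)$, with componentwise
composition.

\subsubsection{Operads of words}
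For a monoid $M$, the set-operad $\T M$ of~\cite{Gir15} is defined by
$\T M(I) := M^I$. Its elements are called {\em words}. For $u \in M^I$,
$v \in M^J$, and $i \in I$, the word $u \circ_i v$ has the letter $u_k$
at each $k \in I \setminus \{i\}$ and the letter $u_i v_j$ at each
$j \in J$.

\subsection{Bar complexes and Koszulity}

\subsubsection{Trees}
A {\em tree} on $I$ is a set $\Tfr$ of subsets of $I$, called
{\em clusters}, which have at least two elements and are pairwise nested
or disjoint. We require $I \in \Tfr$ when $\# I \geq 2$. A {\em node} is
a cluster or a singleton, and singletons are identified with the elements
of $I$, called {\em leaves}. The {\em children} of a cluster $K$ are the
maximal nodes strictly contained in $K$. They form a set $\Ch(K)$. The
{\em defect} of $\Tfr$ is $\# I - 1 - \# \Tfr$. It vanishes exactly for
binary trees.
\medskip

Cutting $\Tfr$ at a node $J$ produces a tree on $J$ and a tree on the set
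$I/J$ obtained by collapsing $J$ to a point. Their defects add up to the
defect of $\Tfr$.

\subsubsection{Bar complexes}
The {\em bar complex} of $\Pca$ on $I$ is
\begin{equation}
    B_\Pca(I) := \bigoplus_\Tfr \Pca[\Tfr],
    \qquad
    \Pca[\Tfr] := \bigotimes_{K \in \Tfr} s\Pca(\Ch(K)),
\end{equation}
where $s$ is the suspension. Its differential is the signed sum of the
{\em removals} of the clusters $K \ne I$. Removing $K$ composes its
decoration with that of its parent, and raises the defect by one. Signs
follow the Koszul rule, as do those of all tensor products of complexes
below.
\medskip

A complex graded by defect is {\em pure} if its homology is concentrated
in defect $0$. We use the following form of the definition of
Koszulity~\cite{GK94}, \cite[Chapter~7]{LV12}: {\em the operad $\Pca$ is
Koszul if and only if all $B_\Pca(I)$ are pure}. In particular, purity
forces $\Pca$ to be binary and quadratic, because the homology carried by
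trees with one cluster, resp.\ two clusters, is a minimal space of
generators, resp.\ relations.
\medskip

Direct sums, direct summands, and tensor products of pure complexes are
pure. By the long exact sequence in homology, a complex with a finite
filtration is pure as soon as the associated graded complex is. Each
filtration below comes from a statistic on trees that removals can change
in one direction only. The graded differential keeps the removals that
preserve the statistic. The Euler characteristic $\chi$ is taken with
respect to defect, so that for a finite-dimensional pure complex it is
the dimension of the homology.

\subsubsection{The derivative of an operad} \label{sss:derivative}
The spaces $\partial \Pca(C) := \Pca(C \sqcup \{r\})$ form a twisted
associative algebra under composition at $r$. For a vector space $V$, it
yields the graded associative algebra
\begin{equation}
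    \partial \Pca(V) :=
    \bigoplus_{n \geq 0} \Pca(n + 1) \otimes_{\Sym_n} V^{\otimes n}.
\end{equation}
This is the part of the free $\Pca$-algebra on $V \oplus \K r$ which is
linear in $r$, with substitution into $r$ as product.
\medskip

For a nonempty subset $R$ of $I$, let $G_R(I)$ be the subcomplex of
$B_\Pca(I)$ spanned by the trees all of whose clusters meet $R$. When
$R = \{r\}$, the clusters form a chain, and $G_r(I)$ is the bar complex
of the twisted algebra $\partial \Pca$ on $I \setminus \{r\}$. Thus
$\partial \Pca$ is {\em Koszul} when all $G_r(I)$ are pure. In
characteristic zero, this is equivalent to $\partial \Pca(V)$ being a
Koszul algebra for every finite-dimensional $V$.

\section{Pluri-operads} \label{sec:pluri}
We introduce our two constructions, characterize the operads on which
they always produce Koszul operads, and give a presentation.

\subsection{Construction and first properties}

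\subsubsection{Construction}
For a semigroup $S$, let $S^1$ be the monoid obtained by adjoining a new
unit $1$, even if $S$ already has one. Let
$\Perm_S \subseteq \T S^1$ be the set of the words with exactly one
letter $1$. For a monoid $M$ with unit $1$, let
$\ComTrias_M \subseteq \T M$ be the set of the words with at least one
letter $1$. Both are suboperads. Indeed, composing at a letter $1$
inserts a word unchanged, while composing at another letter keeps the
existing letters $1$ and, in $S^1$, creates no new one. We set
\begin{equation}
    \Di_S(\Pca) := \Pca \otimes \Perm_S,
    \qquad
    \Tri_M(\Pca) := \Pca \otimes \ComTrias_M.
\end{equation}
For finite $S$, the dimension of $\Di_S(\Pca)(n)$ is
$n (\# S)^{n - 1} \dim \Pca(n)$.
\medskip

The operad $\Di_S(\As)$ is the symmetrization of the nonsymmetric operad
$\Dias_S$ of the words on $S^1$ with exactly one $1$. Its bar complex in
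arity $n$ is a sum of $n!$ copies of that of $\Dias_S$, so one is Koszul
if and only if the other is. For $S = ([\gamma], \max)$, with the unit
written $0$, $\Dias_S$ is Giraudo's $\Dias_\gamma$. Likewise,
$\Tri_{S^1}(\As)$ is then the symmetrization of $\Trias_\gamma$.

\subsubsection{Labeled trees}
Let $\Wca$ be $\Perm_S$ or $\ComTrias_M$. A {\em labeling} of a tree on
$I$ gives a letter, its {\em label}, to each node other than $I$, in such
a way that the labels of the children of any cluster form a word of
$\Wca$. The bar complex of $\Pca \otimes \Wca$ has one copy of
$\Pca[\Tfr]$ for each labeling of $\Tfr$. Removing $K$ multiplies the
labels of its children on the left by the label of $K$.
\medskip

The {\em total word} $w \in \Wca(I)$ of a labeled tree has as letter
$w_i$ the product of the labels of the nodes containing $i$, from the
largest node to the smallest. Removals preserve it, whence a
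decomposition of complexes
\begin{equation} \label{equ:split}
    B_{\Pca \otimes \Wca}(I) = \bigoplus_{w \in \Wca(I)} B^w.
\end{equation}

\subsection{Koszulity}
We show that the bar complex of $\Pca \otimes \Wca$ is assembled from the
complexes $G_r(I)$, and then that each of these occurs as a summand
$B^w$.

\subsubsection{Trees with several marked leaves}
The case $R = I$ of the next lemma says that $\Pca$ is Koszul when
$\partial \Pca$ is. Khoroshkin proves a dioperadic form of this
implication, also by filtrations, in~\cite[Theorem~2.5]{Kho26}.

\begin{Lemma} \label{lem:marked}
    If $\partial \Pca$ is Koszul, then $G_R(I)$ is pure for any $I$ and
    any nonempty $R \subseteq I$.
\end{Lemma}
\begin{proof}
    We use induction on $\# R$, the case $\# R = 1$ being the
    hypothesis. Let $r \in R$ and assume that $R' := R \setminus \{r\}$
    is nonempty. In a tree of $G_R(I)$, let $J$ be the largest node that
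    contains $r$ and is disjoint from $R'$. The clusters contained in $J$
    meet $R$, so they contain $r$. By maximality of $J$, all the other
    clusters meet $R'$. Conversely, a node containing $r$, disjoint from
    $R'$, and having these two properties is the largest such node.
    \smallskip

    Removing $J$ decreases $\# J$, and any other removal leaves $J$
    unchanged. The graded complex for the statistic $\# J$ is therefore
    \begin{equation}
        \bigoplus_{r \in J \subseteq I \setminus R'}
        G_{R'}(I/J) \otimes G_r(J),
    \end{equation}
    which is pure by the induction hypothesis.
\end{proof}

\subsubsection{Central clusters and blocks}

\begin{Lemma} \label{lem:blocks}
    If $\partial \Pca$ is Koszul, then $\Di_S(\Pca)$ and $\Tri_M(\Pca)$
    are Koszul for any semigroup $S$ and any monoid $M$.
\end{Lemma}
\begin{proof}
    Let $\Wca$ be $\Perm_S$ or $\ComTrias_M$. We prove by induction on
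    $\# I$ that $B_{\Pca \otimes \Wca}(I)$ is pure. This is clear when
    $\# I = 1$, so let $\# I \geq 2$.
    \smallskip

    In a labeled tree, call a cluster {\em central} if it is $I$, or if
    it has label $1$ and its parent is central. Call {\em block} a child
    of a central cluster which is not itself a central cluster. The
    blocks form a partition $\pi$ of $I$ with $\# \pi \geq 2$. The
    central clusters form a labeled tree on $\pi$, whose total word
    $v \in \Wca(\pi)$ lists the labels of the blocks. Let
    $R \subseteq \pi$ be the nonempty set of the blocks with label $1$.
    These blocks are singletons, since otherwise they would be central
    clusters.
    \smallskip

    Every cluster has a child with label $1$. By following such children
    downwards, we see that every central cluster contains a block of
    $R$. Conversely, take any tree on $\pi$ whose clusters all meet $R$.
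    Give the label $1$ to its clusters other than $\pi$, and the label
    $v_J$ to each leaf $J$. Then every cluster has a child with label
    $1$. If $\Wca = \Perm_S$, this child is unique, because $R$ has one
    element and all clusters contain it. Hence this is a labeling, and it
    is the only one with total word $v$ in which all clusters are
    central. It follows that a labeled tree with given $(\pi, v)$ is the
    same thing as a tree on $\pi$ whose clusters all meet $R$, together
    with an arbitrary labeled tree on each block.
    \smallskip

    There are three kinds of removals. Removing a central cluster
    multiplies labels by $1$ and preserves $(\pi, v)$. Removing a cluster
    strictly contained in a block also preserves $(\pi, v)$. Removing a
    block $J$ turns its children into children of a central cluster, so
    that $J$ is split into at least two blocks and the other blocks are
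    unchanged. The graded complex for the statistic $\# \pi$ is therefore
    \begin{equation}
        \bigoplus_{(\pi, v)} G_R(\pi) \otimes
        \bigotimes_{J \in \pi} B_{\Pca \otimes \Wca}(J).
    \end{equation}
    The first factor is pure by Lemma~\ref{lem:marked}, and the others
    are pure by the induction hypothesis.
\end{proof}

\subsubsection{Independent letters}
Say that a sequence $a_1, \dots, a_n$ of elements of $S$, not necessarily
distinct, is {\em independent} if $a_j \notin a_i S$ whenever $i \ne j$.
Say that $S$ is {\em wide} if it has independent sequences of all
lengths.
\medskip

If $a \notin aS$ for some $a$, then the constant sequences $a, \dots, a$
are independent and $S$ is wide. This applies to the positive integers
under addition, to any $S$ with $SS \ne S$, and in particular to the
semigroup $\{a, z\}$ in which every product is $z$. In the semilattice
$F_n$ of the nonempty subsets of $[n]$ under union, the singletons form
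an independent sequence of length $n$.

\begin{Lemma} \label{lem:summand}
    Let $I := \{r\} \sqcup [n]$. If $S$ has an independent sequence of
    length $n$, then $G_r(I)$ is a direct summand of
    $B_{\Di_S(\Pca)}(I)$. It is also a direct summand of
    $B_{\Tri_M(\Pca)}(I)$ for $M := F_n^1$.
\end{Lemma}
\begin{proof}
    Let $a_1, \dots, a_n$ be independent, and define $w$ by $w_r := 1$
    and $w_i := a_i$. Consider a labeled tree with total word $w$ and a
    cluster $K$. The restriction of $w$ to $K$ is obtained from the total
    word $u$ of the subtree on $K$ by multiplying all its letters on the
    left by one element $c$. Let $i \in K$ be such that $u_i = 1$. Then
    $c = w_i$, and $w_j \in w_i S$ for the other $j \in K$. By
    independence, this is impossible if $r \notin K$. Hence all clusters
    contain $r$.
    \smallskip

    A product in $S^1$ is $1$ only if all its factors are. So the labels
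    of the nodes containing $r$ are $1$, and each leaf $i \ne r$ has
    label $a_i$. Conversely, these rules label any tree of $G_r(I)$.
    Thus $B^w = G_r(I)$, and we conclude by~\eqref{equ:split}.
    \smallskip

    For the second statement, take $a_i := \{i\}$. The same argument
    applies, since $a_j \notin a_i M$ for $i \ne j$.
\end{proof}

\subsubsection{The criterion}

\begin{Theorem} \label{thm:main}
    For any operad $\Pca$, the following assertions are equivalent:
    \begin{enumerate}[label={\it (\roman*)}]
        \item \label{it:der}
        the twisted associative algebra $\partial \Pca$ is Koszul;
        \item \label{it:all}
        $\Di_S(\Pca)$ is Koszul for every semigroup $S$;
        \item \label{it:tri}
        $\Tri_M(\Pca)$ is Koszul for every monoid $M$;
        \item \label{it:lat}
        $\Di_S(\Pca)$ is Koszul for every finite semilattice $S$;
        \item \label{it:one}
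        $\Di_S(\Pca)$ is Koszul for at least one wide semigroup $S$.
    \end{enumerate}
\end{Theorem}
\begin{proof}
    By Lemma~\ref{lem:blocks}, \ref{it:der} implies \ref{it:all}
    and~\ref{it:tri}, and \ref{it:all} implies \ref{it:lat}
    and~\ref{it:one}. By Lemma~\ref{lem:summand}, each of \ref{it:tri},
    \ref{it:lat}, and~\ref{it:one} makes every $G_r(I)$ a direct summand
    of a pure complex, and hence implies~\ref{it:der}.
\end{proof}

For $\# I = 3$, the purity of $G_r(I)$ says that $\Pca(3)$ is spanned by
the compositions of two binary operations in which $r$ is an inner
argument. For a binary operad, this is the condition of being a
$2$-variety, which Kolesnikov and Sartayev~\cite{KS26} show to be
equivalent to the Hadamard product of $\Pca$ with the Novikov operad
being binary.

\begin{Corollary} \label{cor:classical}
    If $\Pca$ is one of $\As$, $\Com$, $\Lie$, $\Perm$, and $\Leib$, then
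    $\Di_S(\Pca)$ and $\Tri_M(\Pca)$ are Koszul for any semigroup $S$ and
    any monoid $M$. If $\Pca$ is one of $\Pois$, $\PreLie$, and $\Zin$,
    then $\Di_S(\Pca)$ is not Koszul for any wide semigroup $S$.
\end{Corollary}
\begin{proof}
    The algebras $\partial \Lie(V)$, $\partial \Com(V)$, and
    $\partial \As(V)$ are respectively the tensor algebra on $V$, the
    symmetric algebra on $V$, and a tensor product of two tensor
    algebras. They are Koszul.
    \smallskip

    For the other operads, we use the following results of
    Khoroshkin~\cite{Kho18}. For a Koszul operad $\Qca$, the twisted
    algebra $\partial \Qca^!$ is Koszul if and only if the associative
    enveloping algebras of $\Qca$-algebras have the
    Poincar\'e-Birkhoff-Witt property. This property holds for $\PreLie$
    and $\Zin$, whose duals are $\Perm$ and $\Leib$. It fails for
    $\Pois$, $\Perm$, and $\Leib$, whose duals are $\Pois$, $\PreLie$,
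    and $\Zin$. It remains to apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Presentation by generators and relations}
For $\mu \in \Pca(2)$ and $a \in S$, let $\mu_a := \mu \otimes (1, a)$.
These elements and their transposes identify $\Di_S(\Pca)(2)$ with the
free $\Sym_2$-module on $\Pca(2) \otimes \K S$.
\medskip

In the free operad on $\Pca(2)$, let $\Lambda$ be the span of the
monomials $\mu(\nu(x, y), z)$ and $\mu(\nu(x, z), y)$. For $a, b \in S$,
let $\lambda \mapsto \lambda_{a, b}$ be the linear map on $\Lambda$ that
sends these monomials respectively to $\mu_b(\nu_a(x, y), z)$ and
$\mu_a(\nu_b(x, z), y)$.

\begin{Theorem} \label{thm:presentation}
    If $\partial \Pca$ is Koszul, then for any semigroup $S$, the operad
    $\Di_S(\Pca)$ is generated by the $\mu_a$, which depend linearly on
    $\mu$, subject to the following relations, where $a, b \in S$,
    $\mu, \nu \in \Pca(2)$, and $\lambda \in \Lambda$:
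    \begin{subequations}
    \begin{equation} \label{equ:rel1}
        \lambda_{a, b} = 0
        \qquad \mbox{whenever } \lambda = 0 \mbox{ in } \Pca,
    \end{equation}
    \begin{equation} \label{equ:rel2}
        \mu_a(x, \nu_b(y, z)) = \lambda_{a, ab}
        \qquad \mbox{whenever } \mu(x, \nu(y, z)) = \lambda
        \mbox{ in } \Pca.
    \end{equation}
    \end{subequations}
\end{Theorem}
\begin{proof}
    In $\Di_S(\Pca)$, the element $\lambda_{a, b}$ evaluates to
    $\lambda \otimes (1, a, b)$, and $\mu_a(x, \nu_b(y, z))$ evaluates to
    $\mu(x, \nu(y, z)) \otimes (1, a, ab)$. So the relations hold. By
    Theorem~\ref{thm:main}, $\Di_S(\Pca)$ is binary and quadratic. It is
    thus enough to show that they imply all relations of arity three.
    \smallskip

    Up to a permutation of the variables, a monomial of arity three is of
    the form $\mu_b(\nu_a(x, y), z)$ or $\mu_a(x, \nu_b(y, z))$. The
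    purity of $G_x(\{x, y, z\})$ says that $\Lambda$ maps onto $\Pca(3)$,
    so~\eqref{equ:rel2} eliminates the monomials of the second form.
    Hence any element of arity three is congruent to a sum having, for
    each word $w \in \Perm_S(3)$, at most one term, which is a
    $\lambda_{a, b}$ up to a permutation of the variables and evaluates
    in $\Pca(3) \otimes w$. If this sum evaluates to zero, then each of
    its $\lambda$ vanishes in $\Pca$, and the sum is a consequence
    of~\eqref{equ:rel1}.
\end{proof}

For $\Pca = \As$, write $\dashv_a$ and $\vdash_a$ for the words $(1, a)$
and $(a, 1)$. The theorem presents $\Dias_S$ by the relations
\begin{subequations}
\begin{align}
    (x \vdash_a y) \dashv_b z & = x \vdash_a (y \dashv_b z), \\
    x \dashv_a (y \dashv_b z) & = (x \dashv_a y) \dashv_{ab} z, \\
    x \dashv_a (y \vdash_b z) & = (x \dashv_{ab} y) \dashv_a z, \\
    (x \dashv_b y) \vdash_a z & = x \vdash_a (y \vdash_{ab} z), \\
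    (x \vdash_b y) \vdash_a z & = x \vdash_{ab} (y \vdash_a z).
\end{align}
\end{subequations}
When $ab = \max(a, b)$, these are the five families of~\cite{Gir16}. For
$\Pca = \Lie$, we get a Koszul analogue of the Leibniz operad, with the
single family of relations
\begin{equation}
    [x, [y, z]_b]_a = [[x, y]_a, z]_{ab} - [[x, z]_{ab}, y]_a.
\end{equation}
For $\Pca = \Com$, we get the relations of $\Perm_S$, which is an
instance of the generalized permutative operads of Foissy~\cite{Foi21b}.

\section{Pluri-operads over chains} \label{sec:chains}
In this section, $S$ is the chain $[\gamma]$, $\gamma \geq 1$, with the
product $\max$. As in~\cite{Gir16}, the adjoined unit is written $0$. We
write $\Di_\gamma(\Pca)$ for $\Di_S(\Pca)$, and we assume that $\Pca(2)$
is finite-dimensional. A chain has no independent sequence of length two,
so Lemma~\ref{lem:summand} gives no obstruction.

\subsection{A second sufficient condition}

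\subsubsection{Trees separating two leaves}
For distinct $x, y \in I$, let $L_{x, y}(I)$ be the subcomplex of
$B_\Pca(I)$ spanned by the trees in which no cluster other than $I$
contains both $x$ and $y$.
\medskip

For an operad $\Qca$, let $\partial^2 \Qca(V)$ be the part of the free
$\Qca$-algebra on $V \oplus \K x \oplus \K y$ which is linear in $x$ and
in $y$. Substituting its elements into $r$ makes it a graded left
$\partial \Qca(V)$-module. We say that $\partial^2 \Qca$ is {\em free
over} $\partial \Qca$ if this module is free for every finite-dimensional
$V$.

\begin{Lemma} \label{lem:free}
    If $\Pca$ is Koszul and $\partial^2 \Pca^!$ is free over
    $\partial \Pca^!$, then all $L_{x, y}(I)$ are pure.
\end{Lemma}
\begin{proof}
    Up to an operadic suspension, which does not affect purity, the
    linear duals of the complexes $B_\Pca(I)$ form a differential graded
    operad $\Omega$. Its composition is the grafting of trees and its
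    homological degree is the defect. As $\Pca$ is Koszul, there is a
    quasi-isomorphism $\Omega \to \Pca^!$~\cite{GK94,LV12}.
    \smallskip

    Let $L^*(V)$ be the value at $V$ of the Schur functor of the duals
    of the complexes $L_{x, y}(\{x, y\} \sqcup [n])$, with the same
    suspension. Cutting a tree at the smallest cluster containing $x$ and
    $y$ gives an isomorphism of graded left modules
    \begin{equation}
        \partial^2 \Omega(V) \simeq \partial \Omega(V) \otimes L^*(V),
    \end{equation}
    and $\K \otimes_{\partial \Omega(V)} \partial^2 \Omega(V)$ is the
    complex $L^*(V)$. Ordering the generators by arity and then by defect
    shows that $\partial^2 \Omega(V)$ is a semi-free module. Since $\Tor$
    is invariant under quasi-isomorphisms, we obtain
    \begin{equation}
        H_i(L^*(V)) \simeq
        \Tor_i^{\partial \Pca^!(V)}\left(\K, \partial^2 \Pca^!(V)\right).
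    \end{equation}
    The right-hand side vanishes for $i > 0$. We conclude by taking
    $V = \K^n$ and extracting the multilinear component.
\end{proof}

\subsubsection{A degeneration of the bar complex}
In a tree labeled by $\Perm_{[\gamma]}$, each cluster has exactly one
child with label $0$. We call this child {\em winning} and the others
{\em losing}. The {\em winner} $p(K)$ of a node $K$ is the leaf reached
from $K$ by following winning children. Let $r := p(I)$. Each leaf
$i \ne r$ is the winner of exactly one losing node, whose label we denote
by $\ell_i \in [\gamma]$, and we set $\ell_r := 0$. A labeling thus
amounts to a choice of winning children together with an arbitrary such
family $\ell$.
\medskip

Removing a cluster $K$ does not change the winners of the other nodes. If
$K$ is winning, it does not change $\ell$ either. If $K$ is losing, it
replaces $\ell_{p(J)}$ by $\max(\ell_{p(K)}, \ell_{p(J)})$ for each child
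$J$ of $K$. Call the removal of $K$ {\em admissible} if $K$ is winning,
or if $\ell_{p(K)} \leq \ell_{p(J)}$ for all $J \in \Ch(K)$. Admissible
removals preserve $\ell$, and the others increase $\sum_i \ell_i$. The
graded complex of $B_{\Di_\gamma(\Pca)}(I)$ for this statistic is
therefore
\begin{equation} \label{equ:degeneration}
    \bigoplus_\ell C(I, \ell),
\end{equation}
where $\ell$ runs over the words on $\{0\} \cup [\gamma]$ with exactly
one $0$. If this $0$ is at $r$, the complex $C(I, \ell)$ has one copy of
$\Pca[\Tfr]$ for each choice of winning children in $\Tfr$ such that
$p(I) = r$, and its differential is the sum of the admissible removals.

\begin{Lemma} \label{lem:ranking}
    If $\Pca$ is Koszul and all $L_{x, y}(I)$ are pure, then all
    $C(I, \ell)$ are pure.
\end{Lemma}
\begin{proof}
    Call {\em ranking} a nonempty sequence $R = (r_1, \dots, r_k)$ of
    distinct leaves such that
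    $\ell_{r_1} \leq \dots \leq \ell_{r_k} \leq \ell_i$ for all
    $i \notin R$. This forces $\ell_{r_1} = 0$. Let $C_R(I, \ell)$ be the
    part of $C(I, \ell)$ in which every cluster meeting $R$ is won by the
    first term of $R$ that it contains. For $k \geq 2$, let
    $C'_R(I, \ell)$ be the part of $C_R(I, \ell)$ in which no cluster
    other than $I$ contains both $r_1$ and $r_2$. These are subcomplexes,
    and $C(I, \ell) = C_{(r_1)}(I, \ell)$. We prove that all of them are
    pure, by induction on $\# I$ and then on $\# I - k$.
    \smallskip

    Assume first that $k = \# I$. The winners are then determined by the
    tree. All removals are admissible, since $p(K)$ minimizes $\ell$ on
    $K$. The two complexes are $B_\Pca(I)$ and $L_{r_1, r_2}(I)$, which
    are pure.
    \smallskip

    Otherwise, choose $z \notin R$ with $\ell_z$ minimal, so that
    $(R, z)$ is a ranking. In a tree of $C_R(I, \ell)$, consider the
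    chain of the clusters that contain $z$ and are disjoint from $R$. The
    trees in which $z$ wins all of them span $C_{(R, z)}(I, \ell)$. We
    give these trees the statistic $\infty$. In any other tree, let $J$
    be the smallest cluster of the chain not won by $z$, let $x := p(J)$,
    and take $\# J$ as statistic. Removing $J$ increases the statistic,
    and any other removal preserves $(J, x)$.
    \smallskip

    Let us describe the trees with given $(J, x)$. Inside $J$, all
    clusters containing $x$ are won by $x$, and all clusters other than
    $J$ containing $z$ are won by $z$. In particular, none of the latter
    contains $x$. Let $\ell'$ be the restriction of $\ell$ to $J$,
    modified by $\ell'_x := 0$. By minimality of $\ell_z$, the pair
    $(x, z)$ is a ranking for $\ell'$, and the conditions inside $J$ are
    exactly those defining $C'_{(x, z)}(J, \ell')$. The modification of
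    $\ell_x$ does not affect admissibility there, because a cluster
    strictly inside $J$ and containing $x$ is winning. Outside $J$, we
    identify $I/J$ with $I' := (I \setminus J) \cup \{x\}$. The sequence
    $R$ is a ranking for the restriction $\ell''$ of $\ell$ to $I'$, and
    the remaining conditions and admissible removals are those of
    $C_R(I', \ell'')$. The graded complex is therefore
    \begin{equation} \label{equ:ranking}
        C_{(R, z)}(I, \ell) \oplus \bigoplus_{(J, x)}
        C_R(I', \ell'') \otimes C'_{(x, z)}(J, \ell'),
    \end{equation}
    where $z \in J \subseteq I \setminus R$ and
    $x \in J \setminus \{z\}$. Both $I'$ and $J$ are smaller than $I$, so
    this complex is pure by the induction hypothesis.
    \smallskip

    Since $J$ is disjoint from $R$, the separation of $r_1$ and $r_2$
    concerns only the tree on $I'$. The same filtration of
    $C'_R(I, \ell)$ thus gives~\eqref{equ:ranking} with $C'_{(R, z)}$ and
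    $C'_R$ in place of $C_{(R, z)}$ and $C_R$. This completes the
    induction.
\end{proof}

\subsubsection{Koszulity}

\begin{Theorem} \label{thm:chains}
    If $\Pca$ is Koszul and $\partial^2 \Pca^!$ is free over
    $\partial \Pca^!$, then $\Di_\gamma(\Pca)$ is Koszul for any integer
    $\gamma \geq 1$. In particular, $\Perm \otimes \Pca$ is Koszul.
\end{Theorem}
\begin{proof}
    By Lemmas~\ref{lem:free} and~\ref{lem:ranking}, the graded
    complex~\eqref{equ:degeneration} is pure for every $I$. Hence
    $B_{\Di_\gamma(\Pca)}(I)$ is pure.
\end{proof}

\subsection{Two examples}

\subsubsection{The Poisson operad}
The next result shows that the semilattices of
Theorem~\ref{thm:main}~\ref{it:lat} cannot be replaced by chains. Its
case $\gamma = 1$, the operad of dual pre-Poisson algebras, is known
(see~\cite[Proposition~2.7]{Lu26}).

\begin{Proposition} \label{prop:poisson}
    The operad $\Di_\gamma(\Pois)$ is Koszul for any $\gamma \geq 1$. If
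    a semigroup $S$ has an independent sequence of length three, then
    $\Di_S(\Pois)$ is not Koszul.
\end{Proposition}
\begin{proof}
    The operad $\Pois$ is Koszul and self-dual, and a free Poisson
    algebra is the augmentation ideal of the symmetric algebra on a free
    Lie algebra~\cite{LV12}. Let $H$ be the tensor algebra on $V$, acting
    by iterated brackets, and let $E$ be the unital symmetric algebra on
    $\Lie(V)$. By Lazard elimination~\cite{Reu93}, for any vector space
    $Y$,
    \begin{equation}
        \Lie(V \oplus Y) = \Lie(V) \oplus \Lie(HY),
    \end{equation}
    where $HY$ is the free $H$-module on $Y$. It follows that
    $\partial \Pois(V) = E \otimes H$, where $e \otimes h$ is the
    operator $m \mapsto e \cdot (hm)$, and that
    \begin{equation}
        \partial^2 \Pois(V) = E \otimes N,
        \qquad N := (Hx) \cdot (Hy) \oplus [Hx, Hy].
    \end{equation}
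    As $V$ acts by derivations of both products, each summand of $N$ is
    $H \otimes H$ with the diagonal action of the Hopf algebra $H$. This
    module is free on $1 \otimes H$. So $N = H \otimes N_0$ for a
    subspace $N_0$, and $\partial^2 \Pois(V) = E \otimes H \otimes N_0$
    is free on $N_0$ over $\partial \Pois(V)$. Theorem~\ref{thm:chains}
    gives the first statement.
    \smallskip

    Now let $\# I = 4$. Since $\dim \Pois(n) = n!$, the complex $G_r(I)$
    of $\Pois$ has Euler characteristic $48 - 72 + 24 = 0$. If it were
    pure, it would be acyclic. But $\Com$ is a retract of $\Pois$, so the
    complex $G_r(I)$ of $\Com$ is a direct summand of it, and this
    summand has Euler characteristic $6 - 6 + 1 = 1$. The second
    statement now follows from Lemma~\ref{lem:summand}.
\end{proof}

\subsubsection{The pre-Lie operad}

\begin{Proposition} \label{prop:prelie}
    Let $\Pca$ be Koszul and let
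    $q(t) := \sum_{n \geq 1} \dim \Pca^!(n) \, t^n / n!$. If
    $\Di_\gamma(\Pca)$ is Koszul, then the coefficients of
    $1, t, \dots, t^{\gamma - 1}$ in $q''' + (q'')^2 / q'$ are
    nonnegative. In particular, $\Di_\gamma(\PreLie)$ is not Koszul for
    $\gamma \geq 6$.
\end{Proposition}
\begin{proof}
    Let $n \leq \gamma - 1$ and $I := \{r, x, y\} \sqcup [n]$. Define $w$
    by $w_r := 0$, $w_x := w_y := 1$, and $w_i := i + 1$. In a labeled
    tree with total word $w$, the winner of each cluster $K$ minimizes
    $w$ on $K$. Conversely, given such winners, the label $b$ of a losing
    child $J$ of $K$ is subject only to
    $\max(w_{p(K)}, b) = w_{p(J)}$. This has exactly one solution in
    $[\gamma]$, since either $w_{p(K)} < w_{p(J)}$ or both letters are
    $1$. So a tree has two labelings with total word $w$ if its smallest
    cluster containing $x$ and $y$ avoids $r$, and one otherwise.
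    \smallskip

    The series $q$ is the exponential generating series of the
    $\chi(B_\Pca([n]))$. Let $f$ be that of the
    $\chi(L_{x, y}(\{x, y\} \sqcup [n]))$. Cutting the trees on
    $\{x, y\} \sqcup [n]$ at the smallest cluster containing $x$ and $y$
    gives $q'' = q' f$. In the same way, the trees on $I$ in which this
    cluster avoids $r$ contribute $q'' f$. Hence $\chi(B^w) / n!$ is the
    coefficient of $t^n$ in $q''' + (q'')^2 / q'$, and it is nonnegative
    when $B^w$ is pure.
    \smallskip

    The operad $\PreLie$ is Koszul with dual $\Perm$~\cite{CL01}, so that
    $q = t e^t$ and
    \begin{equation}
        q''' + \frac{(q'')^2}{q'} = 2 (3 + t) e^t + \frac{e^t}{1 + t}.
    \end{equation}
    For $n = 5$, we find $\chi(B^w) = 16 - 44 < 0$.
\end{proof}

\section{Pluriassociative operads over arbitrary monoids}
\label{sec:monoids}
Giraudo defines $\Dias_\gamma$ by its generators, and this definition
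makes sense for any monoid. Let $M$ be a monoid with unit $1$ and let
$A \subseteq M \setminus \{1\}$. We denote by $\Dias(M, A)$ the
nonsymmetric suboperad of $\T M$ generated by the words
$\dashv_a := (1, a)$ and $\vdash_a := (a, 1)$, $a \in A$. We show that in
several natural situations, it cannot be Koszul unless $A$ is a
semigroup.

\subsection{Obstructions to quadraticity}
Consider the planar binary trees whose vertices carry these generators.
A {\em move} replaces a partial subtree with two vertices by another one
evaluating to the same word of length three. The operad $\Dias(M, A)$ is
quadratic if and only if any two trees evaluating to the same word are
connected by moves. The {\em distinguished leaf} of a tree is reached
from the root by going left at each $\dashv_a$ and right at each
$\vdash_a$. Its letter is $1$.

\begin{Lemma} \label{lem:unit}
    If $\Dias(M, A)$ is quadratic, then no nonempty product of elements
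    of $A$ is equal to $1$.
\end{Lemma}
\begin{proof}
    Assume that $a_1 \cdots a_k = 1$ with $k$ minimal. Then $k \geq 2$,
    and $c_j := a_1 \cdots a_j$ is different from $1$ for
    $1 \leq j < k$. The words
    \begin{equation}
        u := (1, a_2, a_2 a_3, \dots, a_2 \cdots a_k),
        \qquad
        v := (a_2 \cdots a_{k - 1}, \dots, a_2, 1)
    \end{equation}
    are the evaluations of a right comb and of a left comb, $v$ being the
    unit when $k = 2$. Grafting these combs on the first and third leaves
    of $(x \vdash_{a_1} y) \dashv_{a_1} z$ gives a tree evaluating to the
    palindrome
    \begin{equation}
        w := (c_1, \dots, c_{k - 1}, 1, 1, c_{k - 1}, \dots, c_1).
    \end{equation}
    Its distinguished leaf is at position $k + 1$. Its mirror image also
    evaluates to $w$ and has its distinguished leaf at position $k$. It
    is thus enough to prove that moves between trees evaluating to $w$
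    preserve the distinguished leaf.
    \smallskip

    A move changing this leaf must occur at a vertex on the path leading
    to it, and must change the distinguished input of the partial subtree
    from $i$ to some $j \ne i$. The word $(s_1, s_2, s_3)$ of the partial
    subtree then satisfies $s_i = s_j = 1$. So each of the subtrees
    grafted at $i$ and $j$ contains a letter $1$ of $w$. As these two
    letters are adjacent, one of $i$ and $j$ is $2$. But a tree with two
    vertices and distinguished input $2$ evaluates to $(a, 1, b)$ with
    $a, b \in A$, a word with only one letter $1$. This is a
    contradiction.
\end{proof}

\begin{Lemma} \label{lem:square}
    If $\Dias(M, A)$ is quadratic and $a, b, c, d \in A$ satisfy
    $ab = cd \notin A$, then $c \in aA$ or $a \in cA$.
\end{Lemma}
\begin{proof}
    By Lemma~\ref{lem:unit}, the distinguished leaf of a tree is its only
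    leaf with letter $1$. A tree evaluating to $(1, s, s')$ is therefore
    of one of the forms
    \begin{equation}
        (x \dashv_s y) \dashv_{s'} z,
        \qquad
        x \dashv_s (y \dashv_e z) \mbox{ with } se = s',
        \qquad
        x \dashv_{s'} (y \vdash_e z) \mbox{ with } s'e = s,
    \end{equation}
    all indices being in $A$. Assume that $c \notin aA$ and
    $a \notin cA$. Then only the first form is possible for $(1, a, c)$.
    Since $ab \notin A$, only the second form is possible for
    $(1, a, ab)$. Hence the nonempty set of the trees
    $(x \dashv_a (y \dashv_e z)) \dashv_c t$ with $e \in A$ and $ae = ab$
    is closed under moves. These trees evaluate to $(1, a, ab, c)$. So
    does $(x \dashv_a y) \dashv_c (z \vdash_d t)$, which is not among
    them. This contradicts quadraticity.
\end{proof}

\subsection{Koszulity}

\begin{Theorem} \label{thm:closure}
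    Let $M$ be a monoid and $A \subseteq M \setminus \{1\}$. Assume that
    $A = M \setminus \{1\}$, or that $M$ is left cancellative, or that
    $M$ is a semilattice. The following assertions are equivalent:
    \begin{enumerate}[label={\it (\roman*)}]
        \item \label{it:k} $\Dias(M, A)$ is Koszul;
        \item \label{it:q} $\Dias(M, A)$ is quadratic;
        \item \label{it:c} $A$ is closed under the product of $M$.
    \end{enumerate}
\end{Theorem}
\begin{proof}
    Under~\ref{it:c}, $\Dias_A$ is a suboperad of $\T M$, and it is
    Koszul by Corollary~\ref{cor:classical}. It is then generated by its
    words of length two, so it equals $\Dias(M, A)$. Thus \ref{it:c}
    implies~\ref{it:k}, which implies~\ref{it:q}.
    \smallskip

    Assume~\ref{it:q}, and suppose that $ab \notin A$ for some
    $a, b \in A$. If $A = M \setminus \{1\}$, then $ab = 1$, which
    contradicts Lemma~\ref{lem:unit}. If $M$ is left cancellative,
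    Lemma~\ref{lem:square} with $(c, d) = (a, b)$ gives $a = ae$ for some
    $e \in A$, whence $e = 1$, which is excluded. If $M$ is a
    semilattice, Lemma~\ref{lem:square} with $(c, d) = (b, a)$ gives
    $b \in aA$ or $a \in bA$. Then $ab = b$ or $ab = a$, which
    contradicts $ab \notin A$.
\end{proof}

In particular, for a finite monoid $M$, the operad
$\Dias(M, M \setminus \{1\})$ is Koszul if and only if $1$ is the only
invertible element of $M$.

\end{document}
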